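\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Nor}{\mathbb{N}}
\newcommand{\tp}{^{\mathrm T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cvp}{\xrightarrow{P}}
\newcommand{\cvd}{\xrightarrow{D}}
\newcommand{\plt}{\tilde\vartheta}
\newcommand{\sumN}{\sum_{i=1}^N}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{assumptionp}{Assumption}
\renewcommand{\theassumptionp}{\arabic{assumptionp}$'$}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A short proof of asymptotic normality for the\\
maximum sampled conditional likelihood estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
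The maximum sampled conditional likelihood estimator (MSCLE) of Wang and Kim (2022) fits a parametric model to an informative subsample without inverse probability weighting. We give one short proof of its asymptotic normality that covers both fixed subsampling probabilities and probabilities computed from a pilot estimate. A single product formula for the selected points yields the limit of the score, the limit of the Hessian, and consistency. No central limit theorem, law of large numbers or convexity lemma is invoked, and no moment condition is added. The original argument tacitly needs a concave log-likelihood, and we show that the theorem fails for the global maximizer if nothing replaces concavity. Our proof applies to every consistent root of the score equation, and to the global maximizer under either concavity or identifiability. The efficiency bound follows in a few more lines.
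\end{abstract}

\section{Introduction}

When a data set is too large to analyze in full, one can fit the model to a subsample. Good designs favor observations whose responses are surprising, so their inclusion probabilities depend on the response \citep{FH14,WZM18}. Such designs are called informative, and the estimator must correct for the selection. The usual correction is the inverse probability weighted (IPW) likelihood.

An alternative is to use the distribution of the response given the covariate and given selection. This idea has a long history in choice-based sampling \citep{MM81} and in survey sampling \citep{PKR98,BBC18}. For subsampling in logistic regression it appears in \citet{FH14}, \citet{W19} and \citet{H20}. \citet{WK22} developed it for general parametric models. Related work treats rare events \citep{WZW21}, sparse models \citep{WWZZ26}, and the use of additional full data information \citep{MTK22,SWW23}.

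The main result of \citet{WK22} is that the MSCLE is asymptotically normal, with the smallest covariance matrix in a class that contains the IPW estimator. They prove normality twice, first for fixed probabilities and then for probabilities that depend on a pilot estimate and may tend to zero. The second proof verifies a conditional Lindeberg condition, differentiates the sampled density, and splits the Hessian into two sums with separate variance bounds. Both proofs end with the convexity lemma of \citet{HP11}. For fixed probabilities one could instead follow classical likelihood theory \citep{C46,NM94}. That route uses a central limit theorem and uniform laws of large numbers, and it must be redone when the sampled distribution is random and changes with the sample size.

In this paper we treat both designs at once. The design enters only through the intensity measure of the selected points, and the expectation of a product over those points has a closed form in this measure. We evaluate that formula at three functions. The first gives the normal limit of the score, the second the limit of the Hessian, and the third excludes distant maximizers. The only limit theorem for distributions that we need is L\'evy's continuity theorem.

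The statement itself needs care. The lemma of \citet{HP11} requires a concave log-likelihood, which the assumptions of \citet{WK22} do not provide. Read literally, their theorem is false, even for a unique maximizer (Example~\ref{ex:node}). We prove that under their assumptions the MSCLE has the stated limit exactly when it is consistent, and that a local maximizer with this limit always exists. We then prove consistency in the concave case, to which their argument applies, and in the identifiable case, which it does not reach.

The ingredients are classical, and our contribution is the way they are combined. The sampled distribution is used as a change of measure by \citet{FH14}. The product formula is the generating functional of a binomial point process \citep{DVJ03}. The linearization of the score is that of \citet{C46}. The consistency step joins the covering argument of \citet{W49} to a Hellinger bound of the kind used by \citet{IH81}. The efficiency proof is the argument of \citet{G60}, which \citet{WK22} also use.

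Section~\ref{sec:est} defines the estimator. Sections~\ref{sec:fixed} and~\ref{sec:pilot} state the results for fixed and estimated probabilities, Section~\ref{sec:ex} gives examples, and Section~\ref{sec:disc} compares the proofs. All proofs are in the appendix.

\section{The sampled conditional likelihood}\label{sec:est}

Let $(x_i,y_i)$, $i=1,\dots,N$, be independent copies of $(x,y)$. The law of $x$ is arbitrary, and $y$ has conditional density $f(y\mid x;\theta)$ with respect to a measure written $\mathrm{d}y$. We reserve $\theta$ for the true parameter and write $t$ for a general point of $\Theta\subset\mathbb R^d$. Put $\ell(t;x,y)=\log f(y\mid x;t)$. Dots denote derivatives in $t$, and $\dot\ell$, $\ddot\ell$ without arguments are evaluated at $(\theta;x,y)$. We write $a^{\otimes2}=aa\tp$, and $\|\cdot\|$ is the Euclidean or Frobenius norm.

Each observation is selected independently with probability $\pi(x_i,y_i)\in(0,1]$, and $\delta_i$ indicates selection. Given $x$ and $\delta=1$, the response has density $q_\theta$, where
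\begin{equation}\label{eq:q}
q_t(y\mid x)=\frac{f(y\mid x;t)\pi(x,y)}{\bar\pi(x;t)},
\qquad
\bar\pi(x;t)=\int f(y\mid x;t)\pi(x,y)\ud y .
\end{equation}
The MSCLE $\hat\theta_S$ is any measurable maximizer over $\Theta$ of
\begin{equation}\label{eq:lS}
\ell_S(t)=\sumN\delta_i\log q_t(y_i\mid x_i).
\end{equation}
We write $s(x,y)$ and $h(x,y)$ for the gradient and Hessian of $\log q_t(y\mid x)$ at $t=\theta$.

Two conventions are in force throughout: $\theta$ is an interior point of $\Theta$, and $\bar\pi(x;t)$ can be differentiated twice under the integral sign at $\theta$. \citet{WK22} use the first in their local expansion. They assume the interchange of derivative and integral when deriving the score, and use it again for the Hessian. Neither convention can be dropped (Examples~\ref{ex:bdry} and~\ref{ex:swap}).

\section{Asymptotic results}\label{sec:fixed}

We begin with a fixed function $\pi$. The following are Assumptions 1--3 of \citet{WK22}.

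\begin{assumption}\label{a1}
$\E(\|\dot\ell\|^2+\|\ddot\ell\|)<\infty$.
\end{assumption}

\begin{assumption}\label{a2}
$\Theta$ is compact. On $\Theta$, all third partial derivatives of $\ell(t;x,y)$ and $\log\bar\pi(x;t)$ have absolute value at most $B(x,y)$, where $\E B<\infty$.
\end{assumption}

\begin{assumption}\label{a3}
The following matrix is finite and positive definite:
\begin{equation}\label{eq:Sigma}
\Sigma=\E\left[\pi\dot\ell^{\otimes2}
-\frac{\{\E(\pi\dot\ell\mid x)\}^{\otimes2}}{\bar\pi(x;\theta)}\right].
\end{equation}
\end{assumption}

We call $\theta$ \emph{identified} if, for every $t\ne\theta$ in $\Theta$, the distributions $f(\cdot\mid x;t)$ and $f(\cdot\mid x;\theta)$ differ on a set of $x$ of positive probability.

\begin{theorem}\label{t1}
Let Assumptions~\ref{a1}--\ref{a3} hold and let $N\to\infty$.
\begin{enumerate}
\item[(a)] Every consistent estimator $\hat\theta$ with $\Pr\{\dot\ell_S(\hat\theta)=0\}\to1$ satisfies
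\begin{equation}\label{eq:clt}
\sqrt N(\hat\theta-\theta)\cvd\Nor(0,\Sigma^{-1}).
\end{equation}
In particular, $\hat\theta_S$ satisfies \eqref{eq:clt} if and only if it is consistent.
\item[(b)] An estimator as in (a) exists, and it can be chosen to be a strict local maximizer of $\ell_S$ with probability tending to one.
\item[(c)] If $\Theta$ is convex, and either $\ell_S$ is concave or $\theta$ is identified, then $\hat\theta_S$ is consistent and hence satisfies \eqref{eq:clt}.
\end{enumerate}
\end{theorem}

To compare the MSCLE with other estimators, consider equations $\sumN\delta_i\psi(t;x_i,y_i)=0$, where $\psi$ takes values in $\mathbb R^d$ and
\begin{equation}\label{eq:unb}
\int\psi(t;x,y)\pi(x,y)f(y\mid x;t)\ud y=0
\quad\text{for all $x$ and all $t$ near $\theta$.}
\end{equation}
The IPW estimator corresponds to $\psi=\dot\ell(t;x,y)/\pi(x,y)$. Without arguments, $\psi$ and its Jacobian $\dot\psi$ are evaluated at $\theta$.

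\begin{theorem}\label{t2}
Let Assumptions~\ref{a1}--\ref{a3} hold, and suppose that \eqref{eq:unb} can be differentiated under the integral sign at $\theta$. Suppose that $M=\E(\delta\dot\psi)$ is nonsingular, that $V=\E(\delta\psi^{\otimes2})$ is finite, and that a solution satisfies
\begin{equation}\label{eq:lin}
\sqrt N(\hat\theta_\psi-\theta)
=-M^{-1}N^{-1/2}\sumN\delta_i\psi(\theta;x_i,y_i)+o_P(1).
\end{equation}
Then its asymptotic covariance matrix is $M^{-1}V(M^{-1})\tp$, and
\begin{equation}\label{eq:eff}
M^{-1}V(M^{-1})\tp\ge\Sigma^{-1}
\end{equation}
in the Loewner order. Equality holds if and only if $\psi=-M\Sigma^{-1}s$ almost surely.
\end{theorem}

\section{Subsampling probabilities estimated from a pilot}\label{sec:pilot}

Now let the probabilities be $\pi_N(x,y;\plt)$, where the pilot estimate $\plt$ is independent of the data and $\plt\cvp\vartheta_p$. The limit $\vartheta_p$ need not be related to $\theta$. Let $n\to\infty$ be the expected subsample size, which may be $o(N)$. We keep the notation of \eqref{eq:q} and \eqref{eq:lS}, with $\pi=\pi_N(\cdot,\cdot;\plt)$. Let $\mathcal N$ be a neighborhood of $\vartheta_p$.

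\begin{assumptionp}\label{a1p}
$\displaystyle\limsup_{N}\sup_{\vartheta\in\mathcal N}
\frac Nn\E\{\pi_N(x,y;\vartheta)(1+\|\dot\ell\|^4+\|\ddot\ell\|^2)\}<\infty$.
\end{assumptionp}

\begin{assumptionp}\label{a2p}
$\Theta$ is compact. For $\pi=\pi_N(\cdot,\cdot;\vartheta)$, the derivatives in Assumption~\ref{a2} are bounded by $B_\vartheta(x,y)$, where
$\limsup_N\sup_{\vartheta\in\mathcal N}(N/n)\E\{\pi_N(x,y;\vartheta)B_\vartheta(x,y)\}<\infty$.
\end{assumptionp}

\begin{assumptionp}\label{a3p}
Let $\Sigma_{N,\vartheta}$ be $N/n$ times the matrix \eqref{eq:Sigma} for $\pi=\pi_N(\cdot,\cdot;\vartheta)$. Then $\Sigma_{N,\vartheta}\to\Sigma_\vartheta$ uniformly on $\mathcal N$, and $\Sigma_\vartheta$ is continuous in $\vartheta$ and positive definite.
\end{assumptionp}

These are Assumptions $1'$--$3'$ of \citet{WK22}. The term $1$ in Assumption~\ref{a1p} is covered by their normalization $\E\pi_N=n/N$. They impose the conditions in a neighborhood of $\vartheta_p$ and then apply them at the random point $\plt$. We have written out the uniformity that this step uses; without it the result is false (Example~\ref{ex:unif}).

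Since the design now varies with $N$, identification must not be lost in the limit. Define
\begin{equation}\label{eq:D}
D_N(t)=\frac N{2n}\E\left[\bar\pi(x;\theta)\int(\sqrt{q_t}-\sqrt{q_\theta})^2\ud y\Bigm|\plt\right].
\end{equation}
In this section, $\theta$ is called identified if for every $t\ne\theta$ in $\Theta$ there is a constant $c(t)>0$ such that $\Pr\{D_N(t)\ge c(t)\}\to1$.

\begin{theorem}\label{t3}
Under Assumptions~\ref{a1p}--\ref{a3p}, statements (a)--(c) of Theorem~\ref{t1} hold with \eqref{eq:clt} replaced by
\[
\sqrt n(\hat\theta-\theta)\cvd\Nor(0,\Sigma_{\vartheta_p}^{-1}).
\]
\end{theorem}

\begin{remark}
Identification in the original model is enough if $N\pi_N/n\ge w$ on $\mathcal N$ for a fixed function $w(x,y)\in(0,1]$. Write $f_t=f(y\mid x;t)$ and $\kappa(x)^2=\bar\pi(x;\theta)/\bar\pi(x;t)$. When $\plt\in\mathcal N$,
\[
2D_N(t)=\E\left[\int\frac{N\pi}{n}\{\sqrt{f_\theta}-\kappa(x)\sqrt{f_t}\}^2\ud y\Bigm|\plt\right]
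\ge\E\inf_{\kappa\in\mathbb R}\int w(\sqrt{f_\theta}-\kappa\sqrt{f_t})^2\ud y .
\]
The infimum vanishes at $x$ only if the two densities are proportional, and therefore equal.
\end{remark}

In the next result, $\psi$ may depend on $N$ and $\plt$.

\begin{theorem}\label{t4}
Let Assumptions~\ref{a1p}--\ref{a3p} hold, and suppose that \eqref{eq:unb} holds and can be differentiated under the integral sign at $\theta$. Suppose that
\[
M_N=\frac Nn\E(\delta\dot\psi\mid\plt)\cvp M,
\qquad
V_N=\frac Nn\E(\delta\psi^{\otimes2}\mid\plt)\cvp V,
\]
for constant matrices $M$ and $V$ with $M$ nonsingular, and that \eqref{eq:lin} holds with $\sqrt n$ in place of $\sqrt N$. Then the conditional covariance matrix of the leading term converges in probability to $M^{-1}V(M^{-1})\tp$, and \eqref{eq:eff} holds with $\Sigma=\Sigma_{\vartheta_p}$. Equality holds if and only if
$(N/n)\E(\delta\|\psi+M\Sigma^{-1}s\|^2\mid\plt)\cvp0$.
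\end{theorem}

\section{Examples}\label{sec:ex}

\subsection{Generalized linear models}

With a canonical link and unit dispersion, $f(y\mid x;t)=a(y)\exp\{yx\tp t-b(x\tp t)\}$. Up to a term free of $t$,
\[
\log q_t(y\mid x)=yx\tp t-\log\int a(z)\pi(x,z)e^{zx\tp t}\ud z .
\]
This is concave in $t$ for every design, by H\"older's inequality, and the same holds for vector responses. Part (c) therefore applies to the logistic, multi-class logistic and Poisson regressions of \citet{WK22} without any identification condition.

\subsection{Why the qualifications are needed}

In the first three examples there is no covariate, $\pi\equiv1$, and Assumptions~\ref{a1}--\ref{a3} hold.

\begin{example}[A distant maximizer]\label{ex:node}
Let $y\sim\Nor(\mu(t),I_2)$ with $\mu(t)=(t^2-1,\,t^3-t)\tp$, $\Theta=[-2,2]$ and $\theta=1$. Then $\Sigma=8$, and $\mu(\hat\theta_S)$ is the point of the curve nearest to the sample mean. Almost every point of the plane has a unique nearest point on the curve. The only double point is $\mu(\pm1)=0$; the two tangents there are orthogonal, so it is nearest only to the origin. Hence $\hat\theta_S$ is almost surely unique. Changing the sign of the second coordinate preserves the law of the data and sends $\mu(t)$ to $\mu(-t)$. Thus $\Pr(\hat\theta_S\le0)\ge1/2$ for every $N$, and \eqref{eq:clt} fails.
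\end{example}

\begin{example}[A boundary point]\label{ex:bdry}
If $y\sim\Nor(t,1)$, $\Theta=[0,1]$ and $\theta=0$, then $\hat\theta_S\ge0$ and \eqref{eq:clt} fails.
\end{example}

\begin{example}[No differentiation under the integral]\label{ex:swap}
Let $\phi$ be the standard normal density, $\Theta=[-1/2,1/2]$, $\theta=0$, and
\[
f(y;t)=(1-t^2)\phi(y-t)+t^2\phi(y-1/t),\qquad f(y;0)=\phi(y).
\]
Here $\dot\ell=y$ and $\Sigma=1$, but $\ddot\ell=-3$. Every consistent root has limit law $\Nor(0,1/9)$, so \eqref{eq:clt} fails. The details are in Appendix~\ref{app:ex}.
\end{example}

\begin{example}[No uniformity in the pilot]\label{ex:unif}
Let $x$ be Bernoulli$(1/2)$, $y\mid x\sim\Nor(tx,1)$, $\Theta=[-1,1]$, $\theta=0$ and $n\le N/2$. Put $r(u)=\max(0,1-|u-1|)$ and
\[
\pi_N(x,y;\vartheta)=(n/N)\{1+r(n\vartheta)(x-1/2)\}.
\]
Then $\Sigma_{N,\vartheta}=1/2+r(n\vartheta)/4\to1/2$ for each $\vartheta$, so the assumptions hold pointwise and predict the limit $\Nor(0,2)$. The pilot $\plt=1/n$ produces the design with $r\equiv1$, for which Theorem~\ref{t3} gives $\Nor(0,4/3)$.
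\end{example}

\section{Discussion}\label{sec:disc}

Steps 1--3 of Appendix~\ref{app:main} replace both normality proofs of \citet{WK22}. The Hessian is handled as a single sum by the same calculation as the score, so there is no Lindeberg verification and no variance computation for the Hessian. The pilot is removed by taking the expectation of a bounded characteristic function. The two designs differ in only one estimate, namely \eqref{eq:rho}. Step 4 has no counterpart in the original paper and is needed only for the global maximizer of a nonconcave likelihood. It reuses the product formula in place of the uniform law of large numbers of the classical theory.

The proof also shows that the moment conditions can be relaxed. The fourth moment of $\dot\ell$ and the second moment of $\ddot\ell$ in Assumption~\ref{a1p} serve only to give \eqref{eq:rho}. Since $\min(1,z^{1/2})\le z^{\epsilon}$ for $0<\epsilon\le1/2$, moments of orders $2+2\epsilon$ and $1+\epsilon$ suffice.

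\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section{Proofs and technical details}

\subsection{Proof of Theorems~\ref{t1} and~\ref{t3}}\label{app:main}

For Theorem~\ref{t1}, take $n=N$, a constant pilot and $\Sigma_N=\Sigma$. For Theorem~\ref{t3}, write $B=B_{\plt}$, $\Sigma_N=\Sigma_{N,\plt}$ and $\Sigma=\Sigma_{\vartheta_p}$. For a function $g(x,y)$, define
\[
\nu g=\frac Nn\E(\pi g\mid\plt),
\qquad
\E_xg=\int g(x,y)q_\theta(y\mid x)\ud y .
\]
Thus $n\nu$ is the intensity measure of the selected points, and $\nu(\E_xg)=\nu g$ by \eqref{eq:q}. Given the pilot, the triples $(x_i,y_i,\delta_i)$ are independent and identically distributed, and $e^{\delta g}=1+\delta(e^g-1)$. This gives the product formula
\begin{equation}\label{eq:prod}
\E\left[\exp\Bigl\{\sumN\delta_ig(x_i,y_i)\Bigr\}\Bigm|\plt\right]
=\left\{1+\frac{n\,\nu(e^g-1)}{N}\right\}^N .
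\end{equation}

Put $A=\|\dot\ell\|^2+\|\ddot\ell\|$. In both theorems, $\nu B=O_P(1)$ and $\Sigma_N\cvp\Sigma$. In Theorem~\ref{t1}, $\nu$ is fixed and $\nu A<\infty$. In Theorem~\ref{t3}, $\nu(1+A^2)=O_P(1)$. We ignore the event that one of these integrals is infinite, which depends only on the pilot and has probability tending to zero.

\paragraph{Step 1: Moments of $s$ and $h$.}
Differentiation under the integral shows that, at $\theta$, the gradient of $\log\bar\pi$ is $\E_x\dot\ell$ and its Hessian is $\E_x(\ddot\ell+\dot\ell^{\otimes2})-(\E_x\dot\ell)^{\otimes2}$. Hence
\[
s=\dot\ell-\E_x\dot\ell,
\qquad
h=\ddot\ell-\E_x\ddot\ell-\E_x(s^{\otimes2}).
\]
Integrating, and using $\E_x\dot\ell=\E(\pi\dot\ell\mid x,\plt)/\bar\pi$, we obtain
\begin{equation}\label{eq:mom}
\nu s=0,
\qquad
-\nu h=\nu(s^{\otimes2})=\nu\{\dot\ell^{\otimes2}-(\E_x\dot\ell)^{\otimes2}\}=\Sigma_N .
\end{equation}
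By Jensen's inequality, $G=\|s\|^2+\|h\|\le3(A+\E_xA)$, so $\nu G\le6\nu A$ and $\nu(G^2)\le36\nu(A^2)$. It follows that
\begin{equation}\label{eq:rho}
\rho_N=\nu\bigl[G\min\{1,(G/n)^{1/2}\}\bigr]\cvp0 .
\end{equation}
Indeed, in Theorem~\ref{t1} this is dominated convergence, and in Theorem~\ref{t3} we have $\rho_N\le n^{-1/2}\nu(1+G^2)$.

\paragraph{Step 2: The score and the Hessian.}
Put $U=n^{-1/2}\dot\ell_S(\theta)$ and $H(t)=-n^{-1}\ddot\ell_S(t)$. For real $z$,
\[
|e^{\ii z}-1-\ii z+z^2/2|\le z^2\min(1,|z|),
\qquad
|e^{\ii z}-1-\ii z|\le2|z|\min(1,|z|^{1/2}).
\]
Fix $u\in\mathbb R^d$ and $a\in\mathbb R$. Apply the first bound to $z=u\tp s/\sqrt n$ and the second to $z=-ah_{jk}/n$, and integrate using \eqref{eq:mom}:
\[
n\,\nu(e^{\ii u\tp s/\sqrt n}-1)=-\tfrac12u\tp\Sigma_Nu+O(\rho_N),
\qquad
n\,\nu(e^{-\ii ah_{jk}/n}-1)=\ii a(\Sigma_N)_{jk}+O(\rho_N).
\]
The implied constants depend only on $u$ and $a$. Now $(1+z_N/N)^N\to e^z$ whenever $z_N\to z$ in $\mathbb C$. By \eqref{eq:prod} and \eqref{eq:rho}, therefore,
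\[
\E(e^{\ii u\tp U}\mid\plt)\cvp e^{-u\tp\Sigma u/2},
\qquad
\E(e^{\ii aH_{jk}(\theta)}\mid\plt)\cvp e^{\ii a\Sigma_{jk}} .
\]
These variables are bounded by one, so their expectations have the same limits. L\'evy's continuity theorem states that pointwise convergence of characteristic functions to a characteristic function implies convergence in distribution. Hence
\begin{equation}\label{eq:UH}
U\cvd\Nor(0,\Sigma),\qquad H(\theta)\cvp\Sigma .
\end{equation}

\paragraph{Step 3: Parts (a), (b) and the concave case.}
The average $\bar B=n^{-1}\sumN\delta_iB(x_i,y_i)$ has conditional mean $\nu B$, so $\bar B=O_P(1)$ by Markov's inequality. Suppose that the segment from $\theta$ to $t$ lies in $\Theta$, as it does for $t$ near $\theta$, and let $\bar H(t)$ be the average of $H$ over that segment. Then
\begin{equation}\label{eq:taylor}
n^{-1/2}\dot\ell_S(t)=U-\bar H(t)\sqrt n(t-\theta),
\end{equation}
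and the bound on the third derivatives gives
\begin{equation}\label{eq:lip}
\max\{\|H(t)-\Sigma\|,\ \|\bar H(t)-\Sigma\|\}
\le\|H(\theta)-\Sigma\|+2d^{3/2}\bar B\|t-\theta\| .
\end{equation}
So $H(\hat\theta)$ and $\bar H(\hat\theta)$ converge in probability to $\Sigma$ for every consistent $\hat\theta$.

If $\hat\theta$ is also a root, then \eqref{eq:taylor} gives $\sqrt n(\hat\theta-\theta)=\bar H(\hat\theta)^{-1}U$ with probability tending to one, and this converges in distribution to $\Nor(0,\Sigma^{-1})$. A consistent MSCLE is interior, and so a root, with probability tending to one. Conversely, the normal limit implies consistency. This proves (a).

For (b), let $\check\theta$ maximize $\ell_S$ over the ball $\|t-\theta\|\le n^{-1/4}$, and put $v=\sqrt n(\check\theta-\theta)$. Moving from $\check\theta$ toward $\theta$ cannot increase $\ell_S$, so $v\tp\dot\ell_S(\check\theta)\ge0$. By \eqref{eq:taylor}, $v\tp\bar H(\check\theta)v\le v\tp U$, and hence $v=O_P(1)$. With probability tending to one, $\check\theta$ is therefore inside the ball and $H(\check\theta)$ is positive definite, so $\check\theta$ is a root and a strict local maximizer. This proves (b). A strict local maximizer of a concave function on a convex set is its unique global maximizer, which proves (c) in the concave case.

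\paragraph{Step 4: The identified case.}
In the setting of Theorem~\ref{t1}, $D_N(t)$ does not depend on $N$. It is positive for $t\ne\theta$: since $\pi>0$, equality of $q_t(\cdot\mid x)$ and $q_\theta(\cdot\mid x)$ makes $f(\cdot\mid x;t)$ and $f(\cdot\mid x;\theta)$ proportional, and hence equal. So the constants $c(t)$ of Section~\ref{sec:pilot} exist in both settings.

Take $g=\frac12\log(q_t/q_\theta)$. Then $\nu(e^g-1)=-D_N(t)$, so \eqref{eq:prod} is at most $e^{-nD_N(t)}$. By Markov's inequality, for each $t\ne\theta$,
\begin{equation}\label{eq:far}
\Pr\{\ell_S(t)-\ell_S(\theta)\ge-nc(t)\}
\le\Pr\{D_N(t)<c(t)\}+e^{-nc(t)/2}\to0 .
\end{equation}
Because $\Theta$ is bounded and convex, \eqref{eq:UH}--\eqref{eq:lip} show that $K=\sup_\Theta\|\dot\ell_S\|/n$ is $O_P(1)$, and $K$ is a Lipschitz constant for $\ell_S/n$.

Fix $\epsilon,k>0$. Cover the compact set $\{t\in\Theta:\|t-\theta\|\ge\epsilon\}$ by finitely many open balls with centers $t_j$ in that set and radii $c(t_j)/k$. If $K\le k$ and the event in \eqref{eq:far} fails at every $t_j$, then $\ell_S<\ell_S(\theta)$ on the whole set. Consequently
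\[
\limsup_N\Pr(\|\hat\theta_S-\theta\|\ge\epsilon)\le\limsup_N\Pr(K>k).
\]
Letting $k\to\infty$ proves consistency. \qed

\subsection{Proof of Theorems~\ref{t2} and~\ref{t4}}

We keep the notation above, with $M_N=M$ and $V_N=V$ for Theorem~\ref{t2}. Equation \eqref{eq:unb} gives $\E_x\psi=0$. Given the pilot, the leading term in the expansion of $\hat\theta_\psi$ thus has mean zero and covariance matrix $M^{-1}V_N(M^{-1})\tp$.

Differentiating \eqref{eq:unb} gives $\E_x(\dot\psi+\psi\dot\ell\tp)=0$. Since $\E_x\psi=0$, we may replace $\dot\ell$ by $s$ here, so $\nu(\psi s\tp)=-M_N$. Together with \eqref{eq:mom}, this yields
\begin{align*}
0\le\nu\{(\psi+M\Sigma^{-1}s)^{\otimes2}\}
&=V_N-M_N\Sigma^{-1}M\tp-M\Sigma^{-1}M_N\tp+M\Sigma^{-1}\Sigma_N\Sigma^{-1}M\tp\\
&\cvp V-M\Sigma^{-1}M\tp .
\end{align*}
The limit is positive semidefinite, which is \eqref{eq:eff}. It is zero if and only if its trace is zero, that is, if and only if $\nu(\|\psi+M\Sigma^{-1}s\|^2)\cvp0$. For a fixed $\pi>0$, this means $\psi=-M\Sigma^{-1}s$ almost surely. \qed

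\subsection{Details for Example~\ref{ex:swap}}\label{app:ex}

For $t\ne0$ we have $\ell(t;y)=\log(1-t^2)+\log\phi(y-t)+\log(1+e^\gamma)$, where
\[
\gamma=\log\frac{t^2}{1-t^2}+\frac yt-\frac1{2t^2}-ty+\frac{t^2}2 .
\]
The first three $t$-derivatives of $\gamma$ are bounded by $C(1+|y|)|t|^{-5}$. Those of $\log(1+e^\gamma)$ are therefore bounded by $C(1+|y|)^3|t|^{-15}\min(1,e^\gamma)$, where $C$ denotes an absolute constant. If $|ty|\le1/4$, then $\gamma\le1-1/(4t^2)$; otherwise $|t|^{-1}<4|y|$. So these derivatives are at most $C(1+|y|)^{18}$. For fixed $y$, they and $\log(1+e^\gamma)$ itself tend to zero as $t\to0$.

Hence Assumptions~\ref{a1}--\ref{a3} hold, with $\dot\ell=y$, $\ddot\ell=-3$ and $\Sigma=1$. Here $U\sim\Nor(0,1)$ and $H(0)=3$, so Step 3, with $3$ in place of $\Sigma$ in \eqref{eq:lip}, gives the limit $\Nor(0,1/9)$ for every consistent root.

\end{document}
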